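\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tour}{tour}

\begin{document}

\title{Short paths through random points:\\
a simple proof of the Aldous--Krikun theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous and Krikun showed that four definitions of the least possible
average edge-length of a long path through Poisson points agree.
We give a short proof of their whole theorem. It starts from the
definition by translation-invariant measures and needs no subadditive
limit theorem. Paths from the origin, previously the hardest case, are
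treated by observing that such a path lies in one of boundedly many thin
sets, and that random translates of a thin set hardly overlap.
\end{abstract}

\section{Introduction}

Throughout, $d\ge 2$ and $\xi\subset\R^d$ is a Poisson point process of
unit intensity. Picture a traveler who must visit very many points of
$\xi$ but is free to choose which ones. How small can the distance
traveled per point be made?

If every point of a large cube must be visited, this is the
{\em traveling salesman problem} (TSP), and the answer is the constant of
Beardwood, Halton and Hammersley \cite{BHH}. Aldous and Krikun \cite{AK}
introduced the corresponding constant $c(\delta)$ for visiting a fraction
$\delta$ of the points. They characterized it by invariant measures on
infinite paths, and proved that its limit $c(0+)$ also governs two
problems of first passage type. Their result is Theorem~\ref{T} below,
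and our purpose is to prove it more simply.

A neighboring subject is that of {\em greedy lattice animals and paths}
\cite{CGGK}, where one fixes the length and maximizes the weight
collected. The law of large numbers there is due to Gandolfi and Kesten
\cite{GK}. Martin \cite{Martin} simplified its proof, and Verges
\cite{V1} extended it to ergodic point processes. Dembo, Gandolfi and
Kesten \cite{DGK} related the constant for lattice animals to an
optimization over a whole box, in a spirit close to Theorem~\ref{T}.
For Theorem~\ref{T} itself we know of no proof other than the original.
Section~\ref{sec-disc} compares the two proofs and lists what is borrowed.

\section{The equivalence theorem}

We recall the four approaches of \cite{AK}. Write $Q_s=[0,s]^d$, and
write $\#V$ for the size of a finite set $V$. The length of a path
$(x_0,\dots,x_m)$ is $\sum_{i=1}^m|x_i-x_{i-1}|$, in the Euclidean norm.

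\paragraph{Approach 1} {\em Paths from the origin.}
Let $T_m$ be the least length of a path $(0,x_1,\dots,x_m)$ in which
$x_1,\dots,x_m$ are distinct points of $\xi$.

\paragraph{Approach 2} {\em Paths between opposite corners.}
Consider paths $(x_0,\dots,x_m)$, with any $m\ge1$, such that $x_0=0$,
$x_m=(s,\dots,s)$, and $x_1,\dots,x_{m-1}$ are distinct points of
$\xi\cap Q_s$. Let $W_s$ be the minimum over these paths of length
divided by $m$.

\paragraph{Approach 3} {\em Cycles through a fraction of the points.}
Take $n$ independent uniform points in $Q_{n^{1/d}}$. For
$0<\delta\le1$, let $L_n(\delta)$ be the least length of a cycle through
$\lceil\delta n\rceil$ of them.

\paragraph{Approach 4} {\em Invariant systems of infinite paths.}
A configuration consists of a locally finite subset of $\R^d$ and a
(possibly empty) family of doubly-infinite paths with vertices in that
set, no point being used more than once. Let $\MM$ be the set of
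translation-invariant laws on configurations under which the point set is
distributed as $\xi$. For $\mu\in\MM$ define $\delta(\mu)\in[0,1]$ and
$a(\mu)\in[0,\infty]$ by requiring, for all cubes $Q$,
\begin{align*}
E_\mu(\text{number of path vertices in }Q)&=\delta(\mu)\vol(Q),\\
E_\mu(\text{length of the paths inside }Q)&=a(\mu)\vol(Q).
\end{align*}
The mean edge-length under $\mu$ is $a(\mu)/\delta(\mu)$, and its infimum
at density $\delta>0$ is
\[
\bar c(\delta)=\frac{g(\delta)}{\delta},\qquad\text{where}\quad
g(\delta)=\inf\{a(\mu):\ \mu\in\MM,\ \delta(\mu)=\delta\}.
\]

\noindent{\em Comment.}
In \cite{AK} this approach plays no part in the study of the other three.
Here everything is derived from it.

\begin{Theorem}[Aldous and Krikun]\label{T}~
\begin{itemize}
\item[(a)] For each $\delta\in(0,1]$, the ratio $L_n(\delta)/(\delta n)$
converges in $L^2$, as $n\to\infty$, to a constant $c(\delta)$.
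\item[(b)] On $(0,1]$, $c(\delta)$ is continuous and non-decreasing, and
$\delta c(\delta)$ is convex. Moreover
$c(0+)=\lim_{\delta\downarrow0}c(\delta)>0$.
\item[(c)] Almost surely $W_s\to c(0+)$ as $s\to\infty$.
\item[(d)] The functions $\bar c$ and $c$ coincide on $(0,1]$.
\item[(e)] Almost surely $T_m/m\to c(0+)$ as $m\to\infty$.
\end{itemize}
\end{Theorem}

Part (e) appears in \cite{AK} with convergence in probability. The almost
sure form could also be obtained by combining that statement with
\cite{V1}. Our proof gives it directly.

\subsection{Discussion}\label{sec-disc}

The original proof obtains (a) from a subadditive limit, (c) from the
subadditive ergodic theorem and a concatenation lemma, and one half of (d)
from a weak limit of finite tours. For (e) it passes through four
auxiliary problems: diagonal paths with linearly many steps, the same
after an adversary deletes points, the same without confinement to the
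cube, and cycles through the origin.

None of these steps is needed below. The function $g$ is convex because
laws can be mixed. Tiling space with independent copies of a cube converts
finite cycles into infinite paths and back, which gives (a) and (d)
together. The lower bounds in (c) and (e) both come from one estimate,
Proposition~\ref{P-M}. Apart from elementary probability we quote only the
Poincar\'e inequality for Poisson processes, stated at (\ref{poincare}).

Several ingredients are not new. The Euler circuit in Lemma~\ref{L-join}
and the cutting and copying in Proposition~\ref{P-cube} are adapted from
the proof of $c\le\bar c$ in \cite{AK}, and the easy bounds of
section~\ref{sec-upper} are essentially as in that paper. Making a
periodic structure invariant by a random shift is a standard device.
Covering a path by a few large cells is used in \cite{CGGK}, and
concentration inequalities are used in \cite{GK,Martin}.
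Lemma~\ref{L-var} is the usual variance bound for self-bounding functions
\cite{BLM}, a notion applied to greedy paths in \cite{V2}. What we believe
to be new is the use of inequality (\ref{tile}) as the source of all the
sharp lower bounds, and the random translation argument of
Lemma~\ref{L-thin}.

\section{Proofs}

Section~\ref{sec-two} contains two constructions. Parts (a) and (d) are
proved in section~\ref{sec-cycles}, part (b) in sections \ref{sec-cycles}
and \ref{sec-upper}, and parts (c) and (e) in sections \ref{sec-upper} and
\ref{sec-lower}. The constants $A_1,A_2,A_3$ depend on $d$ alone. Ties
between optimizers are broken by a fixed measurable rule.

\subsection{Joining and tiling}\label{sec-two}

An {\em arc} is a finite polygonal line, which may be closed or may be a
single point. For a finite set $V$, let $\tour(V)$ be the least length of
a cycle through all its points, taken to be zero if $\#V\le1$. For a
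finite set $X$ and $m\le\#X$ put
\[ L(X,m)=\min\{\tour(V):\ V\subset X,\ \#V=m\}. \]

\begin{Lemma}[joining]\label{L-join}
Suppose we are given $k$ arcs in $Q_s$, of total length $\lambda$.
\begin{itemize}
\item[(a)] If they cover a finite set $V$, then
$\tour(V)\le\lambda+A_2sk^{1-1/d}$.
\item[(b)] If they cover at least $m-j$ points of a finite set
$X\subset Q_s$, where $m\le\#X$ and $j\ge0$, then
$L(X,m)\le\lambda+A_2s(k+j)^{1-1/d}$.
\end{itemize}
\end{Lemma}

\begin{proof}
It is classical \cite{Few} that any $q\ge1$ points of $Q_s$ lie on a cycle
of length at most $A_1sq^{1-1/d}$. To see this, divide $Q_s$ into $h^d$
equal subcubes, where $h=\lceil q^{1/d}\rceil$. Snake through their
centers and back, making a round trip to each point from the center of its
subcube. The length is at most $2sh^{d-1}+q\sqrt d\,s/h$.

Take such a cycle on the $2k$ ends of the arcs, treated as distinct
vertices even if they coincide. Double every second edge of this cycle,
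and add each arc as an edge between its ends. The resulting multigraph is
connected and all its degrees equal $4$, so it has an Euler circuit. The
circuit covers $V$ and has length at most $\lambda+2A_1s(2k)^{1-1/d}$.
The triangle inequality gives (a), with $A_2=4A_1$. For (b), add at most
$j$ further points of $X$ as arcs of length zero.
\end{proof}

\begin{Lemma}[tiling]\label{L-tile}
Let $V$ be a random subset of $\xi\cap Q_s$, which may depend on
additional randomness. Then
\begin{equation}\label{tile}
 s^d\,g\big(s^{-d}E\,\#V\big)\ \le\ E\tour(V)+A_3s .
\end{equation}
\end{Lemma}

\begin{proof}
The law with no paths shows that $g(0)=0$, so we may assume that
$p=P(V\ne\emptyset)>0$. Put independent copies of $(\xi\cap Q_s,V)$ in the
cubes $sz+Q_s$, $z\in\Z^d$. The points together form a unit Poisson
process. In each cube whose copy of $V$ is nonempty, open the shortest
cycle through that copy into a path. Join its last vertex to the first
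vertex in the next such cube in the direction $(1,0,\dots,0)$. Almost
surely this produces one doubly-infinite path in each row of cubes.

Assign to each cube its own path and its outgoing edge. Given that this
edge exists, it advances by a geometric number $G$ of cubes, with
$EG=1/p$, and its length is at most $(G+\sqrt d)s$. So the mean length
assigned to a cube is at most
\[ E\tour(V)+p\,(1/p+\sqrt d)s\ \le\ E\tour(V)+A_3s,
   \qquad A_3=1+\sqrt d . \]
The law of the configuration is invariant under $s\Z^d$, so the mean
length lying inside a cube equals the mean length assigned to it.
Translating everything by an independent uniform vector in $Q_s$ therefore
gives $\mu\in\MM$ with $s^d\delta(\mu)=E\,\#V$ and
$s^da(\mu)\le E\tour(V)+A_3s$.
\end{proof}

Taking $V=\xi\cap Q_1$ shows that $g(1)<\infty$. The set $\MM$ is closed
under mixtures, and $\delta(\mu)$ and $a(\mu)$ are affine in $\mu$. Hence
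$g$ is convex and finite on $[0,1]$. Since $g(0)=0$, the ratio
$\bar c(\delta)=g(\delta)/\delta$ is non-decreasing, and so is $g$. Put
\[ \kappa=\lim_{\delta\downarrow0}\bar c(\delta). \]
Then $g(\delta)\ge\kappa\delta$ for all $\delta$, so every $V$ as in
Lemma~\ref{L-tile} satisfies
\begin{equation}\label{key}
 \kappa\,E\,\#V\ \le\ E\tour(V)+A_3s .
\end{equation}

\subsection{The limit for $L_n(\delta)$}\label{sec-cycles}

Fix $\delta\in(0,1]$. The Poisson version of $L_n(\delta)$ is
\[ \Lambda_s=L(\xi\cap Q_s,\,m_s),\qquad\text{where}\quad
   N_s=\#(\xi\cap Q_s),\quad m_s=\lceil\delta N_s\rceil . \]
By the strong law, $m_s/s^d\to\delta$ a.s.\ as $s\to\infty$.

\begin{Proposition}\label{P-cube}
As $s\to\infty$,
\[ \liminf s^{-d}E\Lambda_s\ge g(\delta)\qquad\text{and}\qquad
   \limsup s^{-d}\Lambda_s\le g(\delta)\ \text{ a.s.} \]
\end{Proposition}

\begin{proof}
For the first assertion apply (\ref{tile}) to the set attaining
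$\Lambda_s$, noting that $Em_s\ge\delta s^d$ and that $g$ is
non-decreasing.

For the second, take $\mu\in\MM$ with $\delta(\mu)=\delta$ and
$a=a(\mu)<\infty$. Fix $r>2$, let $Q'=[1,r-1]^d$, and let
$\theta=1-(1-2/r)^d$, so that the shell $Q_r\setminus Q'$ has volume
$\theta r^d$. From each path vertex in $Q'$, follow its path in both
directions until it first reaches the boundary of $Q_r$. It must do so,
because $Q_r$ contains finitely many points. The distinct arcs so obtained
share no segment, since a.s.\ no three Poisson points are collinear, and
each of them has length at least $1$ inside the shell. So in expectation
these arcs have total length at most $ar^d$, number at most $a\theta r^d$,
and cover at least $\delta(1-\theta)r^d$ Poisson points.

Put independent copies of the points in $Q_r$, together with these arcs,
in the cubes $rz+Q_r$, $z\in\Z^d$. The points form a unit Poisson process,
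which we may take to be $\xi$. Apply the strong law to the
$\lfloor s/r\rfloor^d$ cubes contained in $Q_s$. Almost surely, as
$s\to\infty$, their arcs have total length at most $(a+o(1))s^d$, number
at most $(a\theta+o(1))s^d$, and cover at least
$m_s-(\delta\theta+o(1))s^d$ points. By Lemma~\ref{L-join}(b),
\[ \limsup s^{-d}\Lambda_s\ \le\ a+A_2\big((a+\delta)\theta\big)^{1-1/d}
   \quad\text{a.s.} \]
Let $r\to\infty$, so that $\theta\to0$, and then let $a$ approach
$g(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(a) and (d)]
Let $s=n^{1/d}$. Realize the $n$ uniform points and the set $\xi\cap Q_s$
as the first $n$ and the first $N_s$ terms of one i.i.d.\ uniform sequence
independent of $N_s$. The two sets differ in $D=|N_s-n|$ points, and
$|m_s-\lceil\delta n\rceil|\le D$. Thus the optimal cycle for either
problem falls short of the quota for the other by at most $2D$ points.
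Lemma~\ref{L-join}(b) with $k=1$, Jensen's inequality and $ED\le\sqrt n$
give
\begin{equation}\label{depois}
 E|L_n(\delta)-\Lambda_s|\ \le\ A_2n^{1/d}(1+2\sqrt n)^{1-1/d}=o(n).
\end{equation}
Put $Z_n=L_n(\delta)/n-g(\delta)$. These variables are uniformly bounded,
because $L_n(\delta)\le A_1n$. By (\ref{depois}) and
Proposition~\ref{P-cube}, we have $\liminf EZ_n\ge0$ and $Z_n^+\to0$ in
probability. Hence $E|Z_n|=2EZ_n^+-EZ_n\to0$, and by boundedness
$EZ_n^2\to0$. This proves (a) with
$c(\delta)=g(\delta)/\delta=\bar c(\delta)$, which is (d).
\end{proof}

We now know that $c$ is non-decreasing with $c(0+)=\kappa$, and that
$\delta c(\delta)=g(\delta)$ is convex, hence continuous on $(0,1)$.
Applying Lemma~\ref{L-join}(b) with $m=n$ to the cycle attaining
$L_n(\delta)$, and letting $n\to\infty$, gives
\[ g(\delta)\le g(1)\le g(\delta)+A_2(1-\delta)^{1-1/d}. \]
So $c$ is also continuous at $1$. All that remains of (b) is to show
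$\kappa>0$.

\subsection{Upper bounds, and positivity of $c(0+)$}\label{sec-upper}

Open the cycle attaining $\Lambda_s$, and attach one or both of its ends
to corners of $Q_s$. When $m_s\ge1$ this shows that
\[ \max\Big(\frac{T_{m_s}}{m_s},\,W_s\Big)\ \le\
   \frac{\Lambda_s+2\sqrt d\,s}{m_s}. \]
By Proposition~\ref{P-cube}, and because $d\ge2$, the right side a.s.\ has
upper limit at most $c(\delta)$. Also $m_s$ takes every positive integer
value, since a.s.\ $N_s$ increases to infinity by unit jumps. Letting
$\delta\downarrow0$, we obtain
\begin{equation}\label{upper}
 \limsup_{m\to\infty}T_m/m\le\kappa,\qquad
 \limsup_{s\to\infty}W_s\le\kappa\qquad\text{a.s.}
\end{equation}

The mean measure of ordered $m$-tuples of distinct points of $\xi$ is
Lebesgue measure on $(\R^d)^m$. For $u>0$, sum $e^{-\text{length}/u}$ over
all the paths in Approach~1. Markov's inequality gives
\[ P(T_m\le um)\ \le\ e^m\Big(\int_{\R^d}e^{-|y|/u}\,dy\Big)^m
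   =\Big(eu^d\int_{\R^d}e^{-|y|}\,dy\Big)^m. \]
For small enough $u$ this tends to zero, and then (\ref{upper}) forces
$\kappa\ge u$. The proof of (b) is complete.

\subsection{The limits for $T_m$ and $W_s$}\label{sec-lower}

We now fix the length and count points. For $t>0$ and a Borel set
$U\subset\R^d$, let $M(t,U)$ be the largest $m\ge0$ for which there is a
path $(0,x_1,\dots,x_m)$ of length at most $t$ with $x_1,\dots,x_m$
distinct points of $\xi\cap U$. It is at most the number of points of
$\xi$ within distance $t$ of the origin, so it is square integrable. Write
$M(t)=M(t,\R^d)$.

Applied to a single path of length $t$, inequality (\ref{key}) has an
error of order $t$, as large as the main term. Applied to $k$ such paths
in one cube, it has an error of order $tk^{1-1/d}$ against a main term
$kt$. The obstacle is that the $k$ paths might visit the same points. For
paths confined to a set of small volume, random translation removes this
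obstacle.

\begin{Lemma}[thin sets]\label{L-thin}
For every $b>1/\kappa$ there exists $\eta>0$ such that $EM(t,U)\le bt$
whenever $\vol(U)\le\eta t^d$.
\end{Lemma}

\begin{proof}
Let $k\ge2$ and suppose $\vol(U)\le k^{-2}t^d$. Take $Y_1,\dots,Y_k$
uniform in $[t,2t]^d$, independent of each other and of $\xi$. Let $V_i$
be a largest subset of $\xi\cap(Y_i+U)$ that can be visited by a path of
length at most $t$ starting at $Y_i$, chosen as a function of $(\xi,Y_i)$.
By translation invariance, $E\,\#V_i=EM(t,U)$.

Let $j\ne i$. A given point $x$ lies in $Y_j+U$ with probability at most
$\vol(U)/t^d\le k^{-2}$. Since $Y_j$ is independent of $V_i$,
\[ E\,\#(V_i\cap V_j)\ \le\ E\,\#\big(V_i\cap(Y_j+U)\big)
   \ \le\ k^{-2}EM(t,U). \]
There are fewer than $k^2$ pairs, so $V=V_1\cup\dots\cup V_k$ satisfies
$E\,\#V\ge(k-1)EM(t,U)$. On the other hand, $V$ is covered by $k$ arcs in
$Q_{3t}$, each of length at most $t$. By (\ref{key}) and
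Lemma~\ref{L-join}(a),
\[ \kappa\,(k-1)\,EM(t,U)\ \le\ \big(k+3A_2k^{1-1/d}+3A_3\big)\,t . \]
Choose $k$ so large that the bracket is at most $b\kappa(k-1)$, and set
$\eta=k^{-2}$.
\end{proof}

To pass from expectations to almost sure bounds we use the Poincar\'e
inequality \cite[Theorem 18.7]{LP}: if $EF(\xi)^2<\infty$, then
\begin{equation}\label{poincare}
 \var F(\xi)\ \le\ E\int_{\R^d}\big(F(\xi\cup\{x\})-F(\xi)\big)^2dx
 \ =\ E\sum_{x\in\xi}\big(F(\xi)-F(\xi\setminus\{x\})\big)^2 .
\end{equation}
The equality here is the Mecke formula \cite[Theorem 4.1]{LP}.

\begin{Lemma}\label{L-var}
$\var M(t,U)\le EM(t,U)$.
\end{Lemma}

\begin{proof}
Fix an optimal path. Deleting a point of $\xi$ that is not one of its
vertices leaves $M(t,U)$ unchanged. Deleting one of its vertices lowers
$M(t,U)$ by $0$ or $1$, because skipping a vertex does not lengthen a
path. So the last sum in (\ref{poincare}) is at most $M(t,U)$.
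\end{proof}

\begin{Proposition}\label{P-M}
$\limsup_{t\to\infty}M(t)/t\le1/\kappa$ a.s.
\end{Proposition}

\begin{proof}
Fix $b>1/\kappa$ and take $\eta$ from Lemma~\ref{L-thin}. Since $d\ge2$,
there is a positive integer $h$ with $h(4/h)^d\le\eta$. Choose a finite
set $S$ that comes within distance $1/h$ of every point of the closed unit
ball. Let $U_1,\dots,U_J$ be all the unions of at most $h$ closed balls of
radius $2/h$ with centers in $S$. Each has volume at most $\eta$.

A path from the origin of length at most $1$ can be cut into $h$ pieces of
length at most $1/h$, and each piece lies in one of these balls. So the
path lies in some $U_i$. By scaling, for every $t>0$,
\[ M(t)=\max_{1\le i\le J}M(t,tU_i), \]
where $J$ does not depend on $t$. By Lemmas \ref{L-thin} and \ref{L-var},
each $M(t,tU_i)$ has mean and variance at most $bt$. For $\eps>0$,
Chebyshev's inequality gives
\[ P\big(M(t)>(b+\eps)t\big)\ \le\ \frac{Jb}{\eps^2t}. \]
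This is summable along $t=n^2$. Since $M$ is non-decreasing and
$(n+1)^2/n^2\to1$, the Borel--Cantelli lemma shows that
$\limsup M(t)/t\le b+\eps$ a.s. Finally let $\eps\downarrow0$ and
$b\downarrow1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(c) and (e)]
We have $m\le M(T_m)$, and in particular $T_m\to\infty$. A path in
Approach~2 has some length $t\ge s$, and then has at most $M(t)+1$ edges.
Therefore
\[ \frac{T_m}{m}\ge\frac{T_m}{M(T_m)},\qquad
   W_s\ge\inf_{t\ge s}\frac{t}{M(t)+1}. \]
By Proposition~\ref{P-M}, both lower limits are a.s.\ at least
$\kappa=c(0+)$. The matching upper bounds are (\ref{upper}).
\end{proof}

\section{Final remarks}

\subsection{A finite-volume formula}

Inequality (\ref{key}) is sharp, in the sense that
\[ c(0+)=\inf_{s,V}\ \frac{E\tour(V)+(1+\sqrt d)s}{E\,\#V}, \]
the infimum being over $s>0$ and random sets $V\subset\xi\cap Q_s$ with
$E\,\#V>0$. Indeed, let $V$ attain $\Lambda_s$ with $s=n^{1/d}$. By
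(\ref{depois}) and Theorem~\ref{T}(a) the ratio tends to $c(\delta)$ as
$n\to\infty$, and $\delta$ may be taken arbitrarily small. Thus every rule
for selecting points in one finite cube gives an upper bound on $c(0+)$,
and such bounds come arbitrarily close to the true value.

\end{document}
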